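\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Eval}{Eval}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}

\title{Exact Envy-Free Cake Cutting in a Single Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A division of a cake among $n$ agents is envy-free if nobody would rather
have someone else's share. Mackenzie and Suzuki proved that such a division
can be found with $\widetilde O(n^{30})$ Robertson--Webb queries in
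expectation, and Aziz has since given a deterministic polynomial bound.
Both proofs build partial allocations, repair them repeatedly, and recurse
on the cake that is left.

We give a short proof of the Mackenzie--Suzuki theorem in which no cake is
ever left. A few small intervals are treated as indivisible goods and the
rest of the cake as money. The goods are assigned by a maximum-weight
matching, and each agent then takes her money in a single turn. One trial
uses $O(n^{25})$ queries and, with probability at least $1/2$, produces a
complete and exactly envy-free allocation.
\end{abstract}

\section{Introduction}\label{sec:intro}

When people with different tastes share a resource, one may hope for a
division in which nobody wants to swap. Such a division is called
\emph{envy-free}. In cake cutting the resource is the interval $[0,1]$, and
tastes are revealed through Robertson--Webb queries~\cite{RW}: an agent
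either evaluates an interval or marks off an interval of a requested value.
All of the cake must be handed out, and a share may have several
components. The problem is to do this with few queries.

Brams and Taylor~\cite{BT} found a finite protocol for $n$ agents, and Aziz
and Mackenzie~\cite{AM} found one whose cost is bounded in terms of $n$.
Ye and Bai~\cite{YB} lowered the cost to $n^{O(1)}2^n$, and
Psomas~\cite{Psomas} gave an elementary protocol of cost $2^{O(n\log n)}$.
Mackenzie and Suzuki~\cite{MS} used randomisation to reach
$\widetilde O(n^{30})$ expected queries on every profile. Farhadi and
Hajiaghayi~\cite{FH} reduced this to $O(n^{12}\log n)$, and
Aziz~\cite{Aziz} obtained $O(n^6\log n)$ deterministically.
Procaccia~\cite{Procaccia} proved a lower bound of $\Omega(n^2)$.

\bigskip
\noindent\textbf{Our Contribution.}
We give a short, self-contained proof of the main theorem of~\cite{MS}, in
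the following slightly stronger form.

\begin{maintheorem}[Envy-free division of the whole cake]\label{thm:main}
There is a randomised protocol with the following properties for every
$n\ge1$ and every profile of $n$ nonnegative, additive, nonatomic
valuations.
\begin{itemize}
\item It stops almost surely.
\item Its output is always a complete, exactly envy-free allocation.
\item It makes $O(n^{25})$ Robertson--Webb queries and $n^{O(1)}$
operations in expectation.
\end{itemize}
The only randomness consists of the protocol's independent uniform draws
from $(0,1)$.
\end{maintheorem}

The starting point is that indivisible goods can always be allocated
without envy if enough money is available. We cut the cake into small
cells, declare a few of them to be \emph{goods}, and use all the others as
\emph{money}. This money is imperfect, since two agents may value a payment
differently. However, the goods are the cells on which the agents disagree
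most. They can therefore be allocated with margins that exceed the
disagreement about the payments, however large or small that disagreement
may be.

\paragraph{Relation to earlier protocols.}
The polynomial protocols of~\cite{MS,FH,Aziz} share a plan that goes back
to~\cite{BT,AM}. They allocate part of the cake, create an advantage for
some agent, exchange bundles, repair the resulting envy and shrink the
residue. They repeat this until some agents \emph{dominate} the others and
can retire. Aziz's protocol also needs an exact trimming routine, which
filters $n!$ candidate assignments by medians. Our proof has no residue,
domination, trimming or recursive division.

Our closest source is the Repair procedure of Mackenzie and
Suzuki~\cite[Section~5]{MS}. From it we take the sampled grid, the
measurement of errors against recorded disagreement, the selection of
representative cells, the use of isolation~\cite{MVV} to create margins,
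and the random placement of payments. We prove afresh everything that we
use. Choosing representatives by a largest determinant is the barycentric
spanner construction~\cite{AK}, which Farhadi and Hajiaghayi~\cite{FH}
already apply to cells. Path lengths as envy-removing payments are due to
Aragones~\cite{Aragones} and Halpern and Shah~\cite{HS}, and cake serves as
payment in~\cite{ALMS}.

Repair pays out a small part of a small reserve, and so leaves cake over.
The new step here is to make nearly the whole cake money and to pay out
\emph{all} of it. Each agent in turn spreads the surplus or shortfall that
she sees evenly over herself and those still waiting. If similar agents
take neighbouring turns, the last agent can simply keep what remains. This
makes the Shrink, Snapshot and completion arguments of~\cite{MS}
unnecessary. In addition, a single ordering of the money replaces their
rounding of payments, and a counting argument replaces their interpolation
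estimates.

\paragraph{Scope and related guarantees.}
The contribution is the simplicity of the proof. Our query bound is weaker
than those of~\cite{FH,Aziz}, and we have not tried to optimise it.
Aziz~\cite{Aziz} also reports a research note of Mackenzie and Suzuki with
$\widetilde O(n^5)$ expected queries; we know that note only through his
account. We use two classical lemmas about sums, those of Steinitz and of
Littlewood--Offord. Appendix~\ref{app:classical} recalls their
one-paragraph proofs.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:guarantees}
states two guarantees. Section~\ref{sec:completion} turns them into a
complete allocation. They are proved in Sections~\ref{sec:prepare}
and~\ref{sec:credits}, and Section~\ref{sec:cost} counts the cost.

\section{The model}\label{sec:model}

\paragraph{Cake and queries.}
Agent $i$'s valuation is a finite, nonnegative, nonatomic Borel measure
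$v_i$ on $[0,1]$. We do not require intervals to have positive value. The
point $0$ may go to anyone, so we work on $(0,1]$. A \emph{piece} is a
finite union of intervals $(a,b]$. A \emph{complete allocation} is a
partition of the cake into pieces $X_1,\ldots,X_n$. It is \emph{envy-free}
if $v_i(X_i)\ge v_i(X_j)$ for all $i,j$.

The query $\Eval_i(a,b)$ returns $v_i((a,b])$, and $\Cut_i(a,y)$ returns
the leftmost $x\ge a$ with $v_i((a,x])=y$. Whenever a point $x$ is
returned, every agent evaluates $(0,x]$. A point thus costs $n+1$ queries,
and all values of all pieces that we form are known. As in~\cite{MS}, an
\emph{operation} is a query, a uniform draw, or an exact arithmetic step or
comparison. Ties are broken by fixed rules, so all events below are
measurable.

An agent who values the whole cake at zero never envies and can be ignored.
The problem is trivial with fewer than two agents. After $n$ evaluations
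and a rescaling, we may therefore assume that $n\ge2$ and $v_i((0,1])=1$
for all $i$.

\paragraph{Rows and marks.}
A \emph{row} is a piece $S$ whose intervals have been put in some order.
Reading each interval from left to right orders all points of $S$. The
\emph{prefix} $S_x$ consists of the points up to and including $x$. For
$0<y\le v_i(S)$, agent $i$'s \emph{mark at $y$} is the first $x\in S$ with
$v_i(S_x)=y$. Known values identify the interval containing it, so one
$\Cut$ finds it.

The mark at $y$ lies in $S_x$ exactly when $y\le v_i(S_x)$. Marking
therefore carries Lebesgue measure on $(0,v_i(S)]$ to the restriction of
$v_i$ to $S$. In particular, if $y$ is uniform on a subinterval of length
$\rho$, then
\begin{equation}\label{eq:mark}
 \Pr[\text{the mark at $y$ lies in }U]\le v_i(U)/\rho
 \qquad\text{for every Borel set }U.
\end{equation}
The same applies with any known positive multiple of $v_i$ in place of
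$v_i$.

\section{Two guarantees}\label{sec:guarantees}

The protocol has three parameters:
\[
 \lambda=4n^4,\qquad L=\lambda^4,\qquad m=64n^7L.
\]
Its first step separates goods from money. It also produces numbers
$A_{ij}\ge0$ that measure how much agents $i$ and $j$ disagree. They form
a \emph{pseudometric}: they are symmetric, vanish for $i=j$ and obey the
triangle inequality. Many goods show disagreement of at least $A_{ij}/2$,
while most prefixes of the money show at most $2nA_{ij}$.

\begin{proposition}[Goods and money]\label{prop:prepare}
With $O(n^2m)$ queries, a randomised procedure partitions the cake into a
row $M$, the money, and finitely many intervals, the goods. It sorts the
goods into disjoint families $H_1,\ldots,H_n$ and computes a pseudometric
$A$ on the agents. Every $v_i(M)$ is positive. Put
\[
 w_i=v_i/v_i(M),\qquad \sigma_{ij}=w_i-w_j,
\]
and call $x\in M$ \emph{safe} if $|\sigma_{ij}(M_x)|\le2nA_{ij}$ for all
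$i,j$. Then the following hold, \textup{(a)} and \textup{(b)} on every run.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $i,j$, we have $A_{ij}\le2/m$, and the goods have total
$w_i$-value at most $1/(2n)$.
\item For all $i\ne j$, each $H_c$ contains at least $L$ goods $F$ with
$|\sigma_{ij}(F)|\ge A_{ij}/2$.
\item The set $U$ of unsafe points of $M$ satisfies
$\E\,w_k(U)\le1/(16n^2)$ for every agent $k$.
\end{enumerate}
\end{proposition}

Everyone now values the money at $w_i(M)=1$. The second step allocates the
goods and promises each agent a fraction of the money, her \emph{credit}.

\begin{proposition}[Credits with margins]\label{prop:credits}
Given \textup{(a)} and \textup{(b)}, one can find, without queries, a
partition of all the goods into bundles $G_1,\ldots,G_n$ and credits
$t_1,\ldots,t_n\ge1/(2n)$ with sum $1$ such that
\begin{equation}\label{eq:margin}
 w_i(G_i)+t_i\ \ge\ w_i(G_j)+t_j+\lambda A_{ij}
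 \qquad\text{for all }i,j.
\end{equation}
\end{proposition}

\section{Complete allocation of the money}\label{sec:completion}

Fix the outputs of the two propositions. If every agent took exactly her
credit in her own valuation, the money might run out early or not be used
up. We therefore adjust the credits as we go. By \eqref{eq:margin}, the
adjustments of $i$ and $j$ may differ by a multiple of $A_{ij}$. Agents who
nearly agree need nearly equal adjustments, so a very different agent must
not take her turn between them. A standard clustering argument, of the kind
used to embed a finite metric in a line~\cite{Matousek}, arranges this.

\begin{lemma}[The order of turns]\label{lem:order}
The agents can be numbered so that $A_{k,k+1}\le nA_{ij}$ whenever
$i\le k<j$.
\end{lemma}
\begin{proof}
We order every set of agents in this way, by induction on its size, keeping
the factor $n$ fixed. Let $\Delta=A_{ab}$ be the largest distance in the
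set. If $\Delta=0$, any order works. Otherwise the at most $n$ numbers
$A_{ai}$ include $0$ and $\Delta$, so two consecutive ones differ by at
least $\Delta/n$. Split the set at this gap. By the triangle inequality,
agents in different parts are at distance at least $\Delta/n$.

List one part and then the other, each in its inductive order. If $i$ and
$j$ lie in the same part, so do $k$ and $k+1$, and induction applies. If
not, $A_{k,k+1}\le\Delta\le nA_{ij}$.
\end{proof}

\paragraph{The payment pass.}
Number the agents as in the lemma and put $R_1=M$. At turn $k=1,\ldots,n$,
the remaining money is $R_k$, ordered as in $M$.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Adjustment.} Define the real number $s_k$ by
\begin{equation}\label{eq:adjust}
 w_k(R_k)=\sum_{l=k}^n(t_l+s_k).
\end{equation}
If $k=n$, put $P_n=R_n$ and stop.
\item \emph{Marks.} Put $\rho_k=\sum_{l>k}(t_l+s_k)$ and draw $y$ uniformly
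from $(0,\rho_k)$. Agent $k$ marks $R_k$ at the $w_k$-values $y$ and
$y+t_k+s_k$. If either mark is an unsafe point of $M$, reject.
\item \emph{Payment.} Let $P_k$ be the part of $R_k$ after the first mark,
up to and including the second. Put $R_{k+1}=R_k\setminus P_k$.
\end{enumerate}
Thus $w_k(P_k)=t_k+s_k$ for every agent, including the last. Also $s_1=0$,
since $w_1(M)=1=\sum_lt_l$.

\begin{theorem}[Completion in one pass]\label{thm:pass}
Every turn that is reached can be carried out. The pass rejects with
probability at most $8n\sum_kw_k(U)$. If it does not reject, the pieces
$X_i=G_i\cup P_i$ form a complete envy-free allocation.
\end{theorem}
\begin{proof}
\emph{Disagreement about the pieces.}
Suppose that the pass has not yet rejected. There are fewer than $2n$ marks
so far, all safe, and they divide the row $M$ into segments. Let $Q$ be any
payment or remainder formed so far. It is a union of these segments. Since
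$\sigma_{ij}(M)=0$, the number $\sigma_{ij}(Q)$ is a sum of terms
$\pm\sigma_{ij}(M_x)$, with at most one term for each mark $x$. Hence
\begin{equation}\label{eq:piece}
 |\sigma_{ij}(Q)|\le4n^2A_{ij}\qquad\text{for all }i,j.
\end{equation}
After a completed turn $k<n$, agent $k$ values $R_{k+1}$ at
$\sum_{l>k}(t_l+s_k)$. By \eqref{eq:adjust}, agent $k+1$ values it at
$\sum_{l>k}(t_l+s_{k+1})$. Subtracting gives
\begin{equation}\label{eq:drift}
 |s_k-s_{k+1}|=\frac{|\sigma_{k,k+1}(R_{k+1})|}{n-k}\le4n^2A_{k,k+1}.
\end{equation}

\emph{Feasibility and rejection.}
Suppose that turn $k<n$ is reached. Summing \eqref{eq:drift} over the
earlier turns and using (a) gives $|s_k|\le8n^3/m\le1/(4n)$. Therefore
$t_l+s_k\ge1/(4n)$ for every $l$. In particular $\rho_k\ge1/(4n)$ and
$0<y<y+t_k+s_k<w_k(R_k)$, so both marks exist.

Given the earlier turns, each of the two target values is uniform on an
interval of length $\rho_k$. By \eqref{eq:mark}, each mark lies in $U$ with
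probability at most $4n\,w_k(U)$. A union bound over the marks gives the
stated probability.

\emph{Envy-freeness.}
If the pass finishes, the $P_i$ partition the money and the $G_i$ partition
the goods, so the allocation is complete. Summing \eqref{eq:drift} between
positions $i$ and $j$ and applying Lemma~\ref{lem:order} gives
$|s_i-s_j|\le4n^3(n-1)A_{ij}$. Agent $i$ values $P_j$ at
$t_j+s_j+\sigma_{ij}(P_j)$. By \eqref{eq:margin} and \eqref{eq:piece},
\[
 w_i(X_i)-w_i(X_j)
 \ \ge\ \lambda A_{ij}-|s_i-s_j|-|\sigma_{ij}(P_j)|
 \ \ge\ \bigl(4n^4-4n^3(n-1)-4n^2\bigr)A_{ij}\ \ge\ 0.
\]
As $w_i$ is a positive multiple of $v_i$, agent $i$ does not envy
agent $j$.
\end{proof}

\section{Goods, money and safe points}\label{sec:prepare}

We want the goods to be cells on which $|\sigma_{ij}|$ is large. But
$\sigma_{ij}$ depends on the money, which is known only once the goods have
been chosen. We therefore choose goods that work for every
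\emph{comparison}, meaning every signed measure $\alpha v_i-\beta v_j$ with
$i\ne j$ and $\alpha,\beta\in\mathbb R$.

\begin{lemma}[Cells of large disagreement]\label{lem:witness}
Let $K$ be a positive integer. Every finite family $\mathcal F$ of
intervals has a subfamily $H$ of size at most $n^2K$ with the following
property. For every $E\in\mathcal F\setminus H$ and every comparison
$\sigma$, at least $K$ members $F$ of $H$ satisfy
$|\sigma(F)|\ge|\sigma(E)|/2$.
\end{lemma}
\begin{proof}
Fix a pair $i<j$ and represent each interval $E$ by the vector
$(v_i(E),v_j(E))$. If the vectors span the plane, pick two whose
determinant has the largest absolute value. By Cramer's rule, every vector
is a combination of these two with coefficients in $[-1,1]$. If the vectors
lie on a line through the origin, pick a longest one; every vector is a
multiple of it with coefficient in $[-1,1]$. In both cases, for every $E$
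and every comparison $\sigma$ of this pair, some picked interval $F$ has
$|\sigma(F)|\ge|\sigma(E)|/2$.

Remove the picked intervals and repeat, for $K$ rounds in all or until none
remain. Do this for each pair separately, starting from $\mathcal F$, and
let $H$ consist of all intervals ever picked. Then
$|H|\le2K\binom n2\le n^2K$. An interval $E\notin H$ was present in all $K$
rounds for every pair, and each round supplies a different $F$.
\end{proof}

The money will be arranged so that disagreement does not build up along the
row. For this we use the Steinitz lemma, with the bound of Grinberg and
Sevast'yanov~\cite{GS}.

\begin{lemma}[Steinitz]\label{lem:steinitz}
Vectors $u_1,\ldots,u_r\in\mathbb R^d$ with sum zero can be ordered so that
$|f(z)|\le d\max_l|f(u_l)|$ for every partial sum $z$ and every linear map
$f\colon\mathbb R^d\to\mathbb R$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:prepare}]
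\emph{The construction.}
Each agent $i$ marks the cake at the values $1/m,\ldots,(m-1)/m$. She also
marks it at $m$ independent uniform values in $(0,1)$; these marks are her
\emph{samples}, and each has distribution $v_i$. The marks of all agents,
together with $0$ and $1$, form the \emph{grid}. It costs $O(n^2m)$ queries
and divides the cake into \emph{cells} $(a,b]$, each worth at most $1/m$ to
everyone.

For $c=1,\ldots,n$, obtain $H_c$ by applying Lemma~\ref{lem:witness} with
$K=L$ to the cells outside $H_1,\ldots,H_{c-1}$. The chosen cells are the
goods, and the other cells form $M$. There are at most $n^3L$ goods, of
total $v_i$-value at most $n^3L/m\le1/(4n)$. Hence $v_i(M)\ge1/2$ and
$w_i\le2v_i$. Define the pseudometric
\[
 A_{ij}=\max\{|\sigma_{ij}(E)|:E\text{ is a money cell}\}.
\]
Part (a) follows from $0\le w_i\le2v_i$. Part (b) is
Lemma~\ref{lem:witness}, with $E$ a money cell attaining $A_{ij}$.

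\emph{The row.}
If there are $r$ money cells $E$, the vectors $(w_i(E)-1/r)_{i=1}^n$ sum to
zero. Order the money cells by Lemma~\ref{lem:steinitz}. Taking $f$ to be
coordinate $i$ minus coordinate $j$ shows that every prefix $Q$ made of
whole cells has $|\sigma_{ij}(Q)|\le nA_{ij}$. If $x$ lies in the money
cell $(a,b]$, then $M_x$ is such a prefix followed by $(a,x]$. Since
$n\ge2$,
\begin{equation}\label{eq:unsafe}
 x\text{ is unsafe}\quad\Longrightarrow\quad
 |\sigma_{ij}((a,x])|>2A_{ij}\ \text{ for some }i\ne j.
\end{equation}

\emph{Unsafe points are rare.}
We use a leave-one-out argument, as in~\cite{GW,MS}. Fix an agent $k$ with
samples $x_1,\ldots,x_m$. For the analysis, add one more independent point
$x_0$ with distribution $v_k$, and call the result the \emph{enlarged
grid}. Almost surely, $x_0,\ldots,x_m$ differ from each other and from all
other grid points. Call an index $h\in\{0,\ldots,m\}$ \emph{bad} if $x_h$
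is an unsafe point of the money when the construction is run on the
enlarged grid with $x_h$ omitted. The $m+1$ points are independent and
identically distributed, so each index is bad with probability
$\E\,v_k(U)$.

Apply Lemma~\ref{lem:witness} with $K=n^3L+2$ to the cells of the enlarged
grid, obtaining a family $H$. We claim that if $h$ is bad, then the cell
$E$ of the enlarged grid that ends at $x_h$ belongs to $H$. Consider the
run with $x_h$ omitted. By \eqref{eq:unsafe}, this run has a pair $i\ne j$
with $|\sigma_{ij}(E)|>2A_{ij}$. If $E\notin H$, then at least $K$ other
cells $F$ of the enlarged grid have $|\sigma_{ij}(F)|>A_{ij}$. By the
definition of $A_{ij}$, none of them is a money cell of this run. Each is
therefore one of its goods or the cell that starts at $x_h$. This allows
only $n^3L+1<K$ cells, which proves the claim.

Different indices give different cells $E$, so at most $|H|\le2n^5L$
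indices are bad. Taking expectations,
\[
 \E\,w_k(U)\le2\,\E\,v_k(U)\le\frac{4n^5L}{m+1}\le\frac1{16n^2}.\qedhere
\]
\end{proof}

\section{Credits and envy margins}\label{sec:credits}

A maximum-weight assignment of bundles can always be made envy-free by
credits. To obtain margins as well, we need every cyclic exchange to lose a
definite amount. Random bundles have this property, by Erd\H{o}s's form of
the Littlewood--Offord lemma~\cite{Erdos}.

\begin{lemma}[Littlewood--Offord]\label{lem:lo}
Let $a_1,\ldots,a_L$ be real numbers with $|a_l|\ge a>0$, and let
$\xi_1,\ldots,\xi_L$ be independent and uniform in $\{0,1\}$. Then
$\sum_l\xi_la_l$ lies in any given half-open interval of length $a$ with
probability at most $1/\sqrt L$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:credits}]
\emph{Random lots.}
Toss a fair coin for every good. For $c=1,\ldots,n$, let the \emph{lot}
$Z_c$ be the union of the goods in $H_c$ that show heads. An assignment
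gives one lot to each agent, and its weight is the sum of the recipients'
$w$-values. Let $\Phi_{ic}$ be the largest weight of an assignment that
gives $Z_c$ to agent $i$. We show that, with probability at least $1/2$,
\begin{equation}\label{eq:gap}
 |\Phi_{ic}-\Phi_{jc}|\ge n\lambda A_{ij}\qquad\text{for all }i,j,c.
\end{equation}

Fix $c$ and a pair $i<j$. We may assume $A_{ij}>0$. Choose $L$ goods in
$H_c$ as in (b), and fix all other coins. The number $\Phi_{ic}-w_i(Z_c)$
depends only on the other lots, and likewise for $j$. Hence
$\Phi_{ic}-\Phi_{jc}$ is a constant plus the sum of $\sigma_{ij}(F)$ over
the chosen goods $F$ that show heads. For \eqref{eq:gap} to fail, this sum
must lie in a fixed open interval of length $2n\lambda A_{ij}$. That
interval is covered by $4n\lambda$ half-open intervals of length
$A_{ij}/2$. By Lemma~\ref{lem:lo}, the probability of failure is at most
$4n\lambda/\sqrt L=n^{-3}$. There are fewer than $n^3/2$ choices of $c$ and
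$i<j$, so a union bound applies. We repeat the tosses until \eqref{eq:gap}
holds.

\emph{Credits from shortest paths.}
Relabel the lots so that giving $Z_i$ to agent $i$ has maximum weight. This
weight equals $\Phi_{jj}$ for every $j$. In the complete directed graph on
the agents, give the arc $i\to j$ the length
\[
 \ell_{ij}=w_i(Z_i)-w_i(Z_j)-\lambda A_{ij}.
\]
Take a simple cycle, and let each agent on it receive her successor's lot.
The weight falls by the sum $D$ of $w_i(Z_i)-w_i(Z_j)$ over the arcs
$i\to j$ of the cycle. For each of these arcs, the new assignment gives
$Z_j$ to $i$, so
\[
 D\ge\Phi_{jj}-\Phi_{ij}=|\Phi_{jj}-\Phi_{ij}|\ge n\lambda A_{ij}.
\]
The cycle has at most $n$ arcs, so $D$ is at least the sum of
$\lambda A_{ij}$ over them. Thus no cycle has negative length. Let $t_j$ be
the shortest-path distance from agent $1$ to agent $j$. Then
$t_j\le t_i+\ell_{ij}$, which is \eqref{eq:margin} for the bundles
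$G_i=Z_i$.

\emph{The remaining goods.}
Let $Z_0$ be the union of the goods that show tails, and choose an agent
$h$ maximising $w_h(Z_0)$. Add $Z_0$ to $G_h$ and subtract $w_h(Z_0)$ from
$t_h$. The quantity $w_i(G_h)+t_h$ is unchanged for $i=h$ and does not
increase for $i\ne h$, so \eqref{eq:margin} still holds.

Finally, add one constant to all credits so that they sum to $1$. Some
$t_j$ is then at least $1/n$. By \eqref{eq:margin} and (a), every agent $i$
has $t_i\ge t_j-w_i(G_i)\ge1/(2n)$.
\end{proof}

\section{Query cost and computation}\label{sec:cost}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A \emph{trial} separates goods from money
(Proposition~\ref{prop:prepare}), finds bundles and credits
(Proposition~\ref{prop:credits}), and runs the payment pass. The protocol
runs independent trials on the whole cake until one does not reject. By
Theorem~\ref{thm:pass}, that trial yields a complete envy-free allocation.

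\emph{Queries.}
The sum $\sum_kw_k(U)$ does not depend on the numbering of the agents. By
Theorem~\ref{thm:pass} and Proposition~\ref{prop:prepare}(c), a trial
rejects with probability at most
\[
 8n\cdot n\cdot\frac1{16n^2}=\frac12.
\]
The protocol therefore stops almost surely, after at most two trials in
expectation. A trial uses $O(n^2m)$ queries for the grid and $O(n^2)$ for
the pass. Since $m=2^{14}n^{23}$, the expected total is $O(n^{25})$.

\emph{Operations.}
A trial has $O(nm)$ cells. The selections in Lemmas~\ref{lem:order}
and~\ref{lem:witness} are searches over pairs, and safety is tested by
adding known values. Appendix~\ref{app:classical} finds the order of the
money with polynomially many operations. Testing \eqref{eq:gap} takes $n^2$
maximum-weight matchings, and at most two rounds of tosses are needed in
expectation. The credits take one shortest-path computation. Each coin and
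each random mark uses one uniform draw. The expected number of operations
is therefore $n^{O(1)}$.
\end{proof}

Stopping after $\lceil\log_2(1/\delta)\rceil$ trials gives a protocol that
makes $O(n^{25}(1+\log(1/\delta)))$ queries on every run and reports
failure with probability at most $\delta$.

\section{Further questions}

The coins of Section~\ref{sec:credits} could be replaced by exhaustive
search at no cost in queries. Randomness is thus needed only to make the
marks of the pass safe. Is there a deterministic polynomial protocol that
also avoids domination? And how close to $n^2$ queries can a single pass
come?

\appendix
\section{The two classical lemmas}\label{app:classical}

The following are the standard proofs from~\cite{GS} and~\cite{Erdos}.

\begin{proof}[Proof of Lemma~\ref{lem:steinitz}]
A sum of at most $d$ of the vectors satisfies the bound, so assume $r>d$.
For $k=r,r-1,\ldots,d$ we find nested index sets $I_k$ of size $k$, each
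carrying weights $\alpha_l\in[0,1]$ with $\sum_{l\in I_k}\alpha_lu_l=0$ and
$\sum_{l\in I_k}\alpha_l=k-d$. For $k=r$, take equal weights. Given $I_k$
with $k>d$, scale its weights to have sum $k-d-1$. While more than $d+1$
weights lie in $(0,1)$, Gaussian elimination gives a direction in which
these weights can move without violating the $d+1$ equations; move until
one of them reaches $0$ or $1$. After at most $k$ moves, at most $d+1$
weights lie in $(0,1)$. Some weight is now $0$, since otherwise the sum
would exceed $k-d-1$. Put its vector in position $k$ and delete its index
to obtain $I_{k-1}$. The vectors of $I_d$ fill the first $d$ positions. For
$k\ge d$, the $k$th partial sum equals $\sum_{l\in I_k}(1-\alpha_l)u_l$.
These coefficients are nonnegative and sum to $d$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lo}]
Replacing $a_l$ by $-a_l$ and $\xi_l$ by $1-\xi_l$ only shifts the sum, so
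assume that every $a_l\ge a$. The subsets of $\{1,\ldots,L\}$ whose sums
lie in the interval then form an antichain. By Sperner's theorem there are
at most $\binom L{\lfloor L/2\rfloor}\le2^L/\sqrt L$ of them.
\end{proof}

\section*{AI methodology}
The argument and the text were produced by Claude, an AI system, starting
from~\cite{MS}. The proof has not been refereed or formally verified.

\begin{thebibliography}{99}\small
\bibitem{Aragones} E.~Aragones. A derivation of the money Rawlsian
solution. \emph{Social Choice and Welfare} 12:267--276, 1995.

\bibitem{AK} B.~Awerbuch and R.~Kleinberg. Online linear optimization and
adaptive routing. \emph{Journal of Computer and System Sciences}
74:97--114, 2008.

\bibitem{Aziz} H.~Aziz. A deterministic polynomial-query protocol for
envy-free cake cutting. arXiv:2611.30002, 2026.

\bibitem{ALMS} H.~Aziz, X.~Lu, S.~Mackenzie and M.~Suzuki. Fair division
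with indivisible goods, chores, and cake. Preprint, 2025.

\bibitem{AM} H.~Aziz and S.~Mackenzie. A discrete and bounded envy-free
cake cutting protocol for any number of agents. In \emph{FOCS}, 2016.

\bibitem{BT} S.~J. Brams and A.~D. Taylor. An envy-free cake division
protocol. \emph{American Mathematical Monthly} 102:9--18, 1995.

\bibitem{Erdos} P.~Erd\H{o}s. On a lemma of Littlewood and Offord.
\emph{Bulletin of the American Mathematical Society} 51:898--902, 1945.

\bibitem{FH} A.~Farhadi and M.~Hajiaghayi. The query complexity of
envy-free division: cake, chores, and mixed resources. arXiv:2611.11424,
2026.

\bibitem{GW} B.~G\"artner and E.~Welzl. A simple sampling lemma: analysis
and applications in geometric optimization. \emph{Discrete \&
Computational Geometry} 25:569--590, 2001.

\bibitem{GS} V.~S. Grinberg and S.~V. Sevast'yanov. Value of the Steinitz
constant. \emph{Functional Analysis and Its Applications} 14:125--126,
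1980.

\bibitem{HS} D.~Halpern and N.~Shah. Fair division with subsidy. In
\emph{SAGT}, 2019.

\bibitem{MS} S.~Mackenzie and M.~Suzuki. Exact envy-free cake cutting with
polynomial expected queries. arXiv:2610.28535, 2026.

\bibitem{Matousek} J.~Matou\v{s}ek. Bi-Lipschitz embeddings into
low-dimensional Euclidean spaces. \emph{Commentationes Mathematicae
Universitatis Carolinae} 31:589--600, 1990.

\bibitem{MVV} K.~Mulmuley, U.~V. Vazirani and V.~V. Vazirani. Matching is
as easy as matrix inversion. \emph{Combinatorica} 7:105--113, 1987.

\bibitem{Procaccia} A.~D. Procaccia. Thou shalt covet thy neighbor's cake.
In \emph{IJCAI}, 2009.

\bibitem{Psomas} A.~Psomas. Cutting a cake for human consumption: an
elementary $n$-agent cake cutting protocol. arXiv:2610.30370, 2026.

\bibitem{RW} J.~Robertson and W.~Webb. \emph{Cake-Cutting Algorithms: Be
Fair If You Can}. A~K Peters, 1998.

\bibitem{YB} Q.~Ye and Y.~Bai. Cutting down the tower: single-exponential
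envy-free cake cutting. arXiv:2609.05191, 2026.
\end{thebibliography}
\end{document}
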